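\documentclass[reqno,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}

\title[Invariant connections and PBW: a short proof]
{A short proof of the invariant connection and PBW theorems for Lie groupoid pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C05, 53C30, 22A22}
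\keywords{Atiyah classes, Lie groupoids, homogeneous spaces, linearization,
Poincar\'e--Birkhoff--Witt theorem}

\begin{document}

\begin{abstract}
Laurent-Gengoux and Voglaire classified the invariant fibrewise affine
connections on the homogeneous space $\bL/\bA$ of a Lie groupoid pair. They
showed that one Atiyah class obstructs three things: such a connection, a
linearization of the $\bA$-action, and an equivariant
Poincar\'e--Birkhoff--Witt isomorphism. We give a short, self-contained proof
of these results. It uses no principal bundles or connection forms, and rests
on a groupoid version of Kostant's formula comparing the Lie derivative with
the covariant derivative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An invariant connection on a homogeneous space $G/H$ is determined by its value
at the base point. This is the principle behind Nomizu's classification of such
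connections on reductive spaces \cite{No} and Wang's classification in general
\cite{Wa}. Their existence is obstructed by a cohomology class of degree one,
analogous to the class of Atiyah \cite{At}. Calaque, C\u{a}ld\u{a}raru and Tu
\cite{CCT} met its infinitesimal form as the obstruction to a
Poincar\'e--Birkhoff--Witt (PBW) theorem for an inclusion of Lie algebras, and
Bordemann \cite{Bo} related the two problems geometrically. For an inclusion of
Lie algebroids $A\subset L$, the class was defined by Chen, Sti\'enon and Xu
\cite{CSX}. The corresponding PBW theorem is due to Calaque \cite{Ca}; a second
proof, based on a recursive formula, was given by Laurent-Gengoux, Sti\'enon
and Xu \cite{LSX}.

The global theory is the work of Laurent-Gengoux and Voglaire \cite{LV}. Let
$(\bL,\bA)$ be a Lie groupoid pair over $M$, with Lie algebroids $L$ and $A$.
Their extension of Wang's theorem \cite[Theorems 5.2 and 5.3]{LV} reads as
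follows (see Theorem~\ref{thm:wang}).

\begin{thm*}
For every $\bA$-module $E$, the $\bA$-compatible $L$-connections on $E$ are in
bijection with the $\bL$-invariant fibered connections on
$(\bL\times_ME)/\bA\to\bL/\bA$. In particular, the $\bA$-compatible
$L$-connections on $L/A$ are in bijection with the $\bL$-invariant fibrewise
affine connections on $\bL/\bA\to M$.
\end{thm*}

From it they derive the following criterion
\cite[Corollary 5.6, Theorems 6.1 and 6.6]{LV} (see Theorem~\ref{thm:pbw}).

\begin{thm*}
Each of the following is equivalent to the vanishing of the Atiyah class of
$(\bL,\bA)$:
\begin{itemize}
\item $\bL/\bA\to M$ carries an $\bL$-invariant fibrewise affine connection;
\item the $\bA$-action on $\bL/\bA$ is linearizable near $M$;
\item this action is linearizable to order two along $M$;
\item $\Gamma(S(L/A))$ and $U(L)/U(L)\Gamma(A)$ are $\Bis(\bA)$-equivariantly
isomorphic as filtered coalgebras.
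\end{itemize}
\end{thm*}

In \cite{LV}, the first theorem is the composite of two correspondences, both
involving connection forms on equivariant principal bundles whose structure
groupoid is the frame groupoid of $E$. The Atiyah cocycle is constructed and
checked separately, using an action of the tangent groupoid on $L$. We replace
all of this by the single formula
\[
  \nabla_l(\sigma|_M)=\Lie_l\sigma+D_{\bar l}\,\sigma .
\]
It matches the $L$-connections $\nabla$ on $E$ that extend the $A$-action with
the values $D$ that a fibered connection can take along $M\subset\bL/\bA$.
Under this dictionary the Atiyah cocycle becomes $\gamma\cdot D-D$. Its
properties are then visible without computation, and the first theorem follows
by translating $D$ over $\bL/\bA$.

In the second theorem, the direct implications use geodesics and push-forward
of distributions, as in \cite{Bo,LV,LSX}. For the converses, \cite{LV} passes
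from coalgebra isomorphisms to jets of diffeomorphisms, then to geodesic
symmetries, and then applies a result of Bertelson and Bieliavsky \cite{BB}.
Here one more formula, \eqref{eq:converse}, gives the connection directly.

The ideas have classical sources. When $M$ is a point, the displayed formula
says that Wang's map is, up to sign, Kostant's operator \cite{Ko}; see
\cite[Chapter X]{KN}. Viewing connections as sections of an affine bundle is a
form of Atiyah's jet sequence, which was adapted to Lie algebroid pairs in
\cite{CSX}. The closest precedent for our proof of the first theorem is
\cite[Remark 5.4]{LV}, which indicates, without the verifications, that the
bijection can be described by lifting $\nabla$ to $\bL$ and descending it to
$\bL/\bA$. Formula \eqref{eq:converse} is the passage from splittings of
second-order tangent vectors to connections \cite{APS}, and is a geometric
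counterpart of \cite[Section 5.1]{Ca}. Our contribution is to show that these
elementary tools suffice for groupoids. No result of \cite{LV} is used. We do
not revisit the other topics of that paper, namely general structure groupoids,
Morita invariance, local groupoids and foliations.

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:atiyah} proves the
displayed formula and deduces the properties of the Atiyah class. The two
theorems are proved in Sections~\ref{sec:conn} and~\ref{sec:pbw}.
Section~\ref{sec:ex} treats two special cases.

\section{Preliminaries}\label{sec:prelim}

We follow the definitions of \cite{LV} and refer to \cite{Ma} for generalities.
Differential operators are local, and we apply them freely to local sections.

\subsection{Lie groupoids}

Let $\bL\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$.
We write $g\colon x\to y$ if $s(g)=x$ and $t(g)=y$, and $gh$ is defined when
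$s(g)=t(h)$. Throughout, $(\bL,\bA)$ is a \emph{Lie groupoid pair}: $\bA$ is a
closed embedded Lie subgroupoid of $\bL$ containing all units.

An \emph{$\bA$-module} is a vector bundle $E\to M$ with a smooth linear action
of $\bA$. A \emph{cocycle} is a smooth map
$\gamma\mapsto R(\gamma)\in E_{t(\gamma)}$ on $\bA$ such that
$R(\gamma\gamma')=\gamma\cdot R(\gamma')+R(\gamma)$. The space $H^1(\bA,E)$ is
the quotient of the cocycles by the \emph{coboundaries}
$\gamma\mapsto\gamma\cdot\mu(s(\gamma))-\mu(t(\gamma))$, where
$\mu\in\Gamma(E)$.

\subsection{Lie algebroids}

The Lie algebroid of $\bL$ has fibers $L_x=T_{1_x}(s^{-1}(x))$ and anchor
$\rho=Tt$. Its bracket is that of the right-invariant vector fields $\vec l$.
We write $A\subset L$ for the Lie algebroid of $\bA$, and put $B=L/A$.

An \emph{$L$-connection} on a vector bundle $E$ assigns to $l\in L_x$ and
$e\in\Gamma(E)$ a vector $\nabla_le\in E_x$, bilinearly and smoothly in
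$l\in L$, so that
\[
  \nabla_l(fe)=\rho(l)(f)\,e(x)+f(x)\,\nabla_le,\qquad f\in C^\infty(M).
\]
If $E$ is an $\bA$-module, $\nabla$ \emph{extends the $A$-action} when, for all
$a\in A_x$, the vector $\nabla_ae$ is the derivative along $a$ of the map
$\bA\cap s^{-1}(x)\to E_x$, $\gamma\mapsto\gamma^{-1}\cdot e(t(\gamma))$.

The enveloping algebra $U(L)$ is generated by the algebra $C^\infty(M)$ and the
space $\Gamma(L)$, with relations $f\cdot l=fl$,
$l\cdot f-f\cdot l=\rho(l)(f)$ and $l\cdot l'-l'\cdot l=[l,l']$. It is filtered
by the number of factors from $\Gamma(L)$. It is a coalgebra over $C^\infty(M)$,
which acts on the left, with
\begin{equation}\label{eq:coproduct}
  \Delta(l_1\cdots l_k)=\sum_{I\sqcup J=\{1,\dots,k\}}l_I\otimes l_J ,
\end{equation}
where $l_I$ is the ordered product of the $l_i$, $i\in I$. The counit is the
identity on functions and vanishes on nonempty products $l_1\cdots l_k$. The
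filtration and the coalgebra structure pass to
\[
  Q=U(L)/U(L)\Gamma(A).
\]
The same formulas make $\Gamma(SB)=\bigoplus_k\Gamma(S^kB)$ a filtered
coalgebra. Isomorphisms of filtered coalgebras are understood to be
$C^\infty(M)$-linear, with filtered inverse.

\subsection{Bisections}

A \emph{bisection} of $\bA$ is a local section $x\mapsto\Sigma_x$ of
$s\colon\bA\to M$ such that $x\mapsto t(\Sigma_x)$ is an open embedding.
Bisections form a pseudogroup $\Bis(\bA)$, and every arrow of $\bA$ is a value
of one of them. We write $\Sigma\star{}$ for the action of $\Sigma$ on sections;
thus $(\Sigma\star e)(t(\Sigma_x))=\Sigma_x\cdot e(x)$ for a section $e$ of an
$\bA$-module. The conjugation
\[
  c_\Sigma(g)=\Sigma_{t(g)}\,g\,\Sigma_{s(g)}^{-1}
\]
is an isomorphism between the restrictions of $(\bL,\bA)$ to two open subsets
of $M$. It induces isomorphisms $\Ad_\Sigma$ of $L$, $B$, $U(L)$ and $Q$ over
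these subsets. It also transforms $L$-connections on an $\bA$-module, by the
rule
\[
  (\Sigma\star\nabla)_{\Ad_\Sigma l}(\Sigma\star e)=\Sigma_x\cdot\nabla_le,
  \qquad l\in L_x .
\]

\begin{defn}\label{def:compatible}
An $L$-connection $\nabla$ on an $\bA$-module is \emph{$\bA$-compatible} if it
extends the $A$-action and $\Sigma\star\nabla=\nabla$ for all
$\Sigma\in\Bis(\bA)$, wherever the left side is defined.
\end{defn}

\subsection{The homogeneous space}

The set of cosets $X=\bL/\bA$ is a Hausdorff manifold for which
$\pi\colon\bL\to X$, $g\mapsto g\bA$, is a surjective submersion
\cite[Section 3]{MM}. The target map induces a submersion $p\colon X\to M$,
with fibers $X_x$ and vertical bundle $V=\ker Tp$. The groupoid $\bL$ acts
smoothly on $X$, an arrow $g\colon x\to y$ giving a diffeomorphism
$X_x\to X_y$. We embed $M$ in $X$ by $x\mapsto o_x=\pi(1_x)$. Then
$\pi(g)=g\cdot o_{s(g)}$, and $\bA$ consists of the arrows $g\colon x\to y$
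with $g\cdot o_x=o_y$.

An \emph{equivariant bundle} is a vector bundle $\cE\to X$ with a smooth linear
lift of the $\bL$-action. Its restriction to $M$ is an $\bA$-module. One
example is $(\bL\times_ME)/\bA$, which restricts to the given $\bA$-module $E$.
Another is $V$.

Besides $\pi$ we use the submersion $\varpi(g)=\pi(g^{-1})$, which maps
$s^{-1}(x)$ onto $X_x$. If $\Sigma\in\Bis(\bA)$ and $\gamma=\Sigma_x$, then for
$g\in s^{-1}(x)$ near $1_x$ the definitions give
\begin{equation}\label{eq:conj}
  \pi(c_\Sigma(g))=\Sigma_{t(g)}\cdot\pi(g),\qquad
  \varpi(c_\Sigma(g))=\gamma\cdot\varpi(g).
\end{equation}

\begin{lem}\label{lem:B}
The map $l\mapsto\bar l=T\varpi(l)$ identifies $B$ with $V|_M$. For $l\in L_x$
and $\gamma=\Sigma_x$,
\[
  \overline{\Ad_\Sigma l}=\gamma\cdot\bar l
  \qquad\text{and}\qquad
  T\pi(l)=\rho(l)-\bar l ,
\]
where $\rho(l)\in T_xM$ is viewed as a vector in $T_{o_x}X$.
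\end{lem}

\begin{proof}
The fiber of the submersion $\varpi\colon s^{-1}(x)\to X_x$ over $o_x$ is
$\bA\cap s^{-1}(x)$, which gives the identification. For the two formulas,
differentiate along $l$ the second identity of \eqref{eq:conj} and the identity
$g\cdot\varpi(g)=o_{t(g)}$.
\end{proof}

Thus $B$ is an $\bA$-module on which bisections act by $\Ad$. This property
characterizes the module structure used in \cite{LV}.

\section{Global Atiyah class}\label{sec:atiyah}

Fix an equivariant bundle $\cE$ and put $E=\cE|_M$.

\subsection{Connections at a point}

A \emph{connection at} $z\in X$ is a bilinear map
$V_z\times\Gamma(\cE)\to\cE_z$, $(v,\sigma)\mapsto D_v\sigma$, such that
\[
  D_v(F\sigma)=v(F)\,\sigma(z)+F(z)\,D_v\sigma,\qquad F\in C^\infty(X).
\]
In a local frame it reads $D_v\sigma=v(\sigma)+\theta(v)\sigma(z)$, with
$\theta\in V_z^*\otimes\End\cE_z$ arbitrary. These connections therefore form
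an affine bundle $\cC\to X$ modelled on $V^*\otimes\End\cE$, and $D_v\sigma$
depends only on the restriction of $\sigma$ to the fiber of $p$ through $z$.

An arrow $g\colon x\to y$ is an isomorphism from $\cE|_{X_x}$ to $\cE|_{X_y}$,
so it acts on connections by
$(g\cdot D)_{g\cdot v}(g\cdot\sigma)=g\cdot D_v\sigma$. This action of $\bL$ on
$\cC$ is affine. It is smooth because, in local frames, it is expressed by the
action on $\cE$ and its first derivatives along the fibers.

A \emph{fibered connection} on $\cE$ is a smooth section of $\cC$, and it is
\emph{$\bL$-invariant} if this section is equivariant. For $\cE=V$ one speaks
of a \emph{fibrewise affine connection} on $X$.

\subsection{Kostant's formula}

For $l\in L_x$ and $\sigma\in\Gamma(\cE)$, let $\Lie_l\sigma\in E_x$ be the
derivative along $l$ of the map
\[
  s^{-1}(x)\to E_x,\qquad g\mapsto g^{-1}\cdot\sigma(\pi(g)).
\]
It is bilinear, and smooth in $l\in L$. The product rule and
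Lemma~\ref{lem:B} give
\begin{equation}\label{eq:leibniz}
  \Lie_l(F\sigma)=(\rho(l)-\bar l)(F)\,\sigma(o_x)+F(o_x)\Lie_l\sigma .
\end{equation}
Let $\Sigma\in\Bis(\bA)$ and $\gamma=\Sigma_x$. By \eqref{eq:conj},
\[
  c_\Sigma(g)^{-1}\cdot(\Sigma\star\sigma)\bigl(\pi(c_\Sigma(g))\bigr)
  =\gamma\cdot g^{-1}\cdot\sigma(\pi(g)),
\]
and differentiating along $l$ yields
\begin{equation}\label{eq:natural}
  \Lie_{\Ad_\Sigma l}(\Sigma\star\sigma)=\gamma\cdot\Lie_l\sigma .
\end{equation}

\begin{prop}\label{prop:kostant}
The formula
\begin{equation}\label{eq:kostant}
  \nabla_l(\sigma|_M)=\Lie_l\sigma+D_{\bar l}\,\sigma,
  \qquad l\in L,\quad\sigma\in\Gamma(\cE),
\end{equation}
defines a bijection between the $L$-connections $\nabla$ on $E$ extending the
$A$-action and the smooth sections $D$ of $\cC|_M$. If $\Sigma\in\Bis(\bA)$ and
$\gamma=\Sigma_x\colon x\to y$, then
\begin{equation}\label{eq:cocycle}
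  (\Sigma\star\nabla-\nabla)_l=\bigl(\gamma\cdot D(x)-D(y)\bigr)(\bar l)
  \qquad\text{for all }l\in L_y .
\end{equation}
\end{prop}

\begin{proof}
By definition, $\nabla$ extends the $A$-action if and only if
$\nabla_a(\sigma|_M)=\Lie_a\sigma$ for all $a\in A$ and all $\sigma$.

Given such a $\nabla$, the difference $\nabla_l(\sigma|_M)-\Lie_l\sigma$
therefore depends on $l$ only through $\bar l$. By \eqref{eq:leibniz} it obeys
the Leibniz rule for the vector $\rho(l)-(\rho(l)-\bar l)=\bar l$. Hence it is
a section $D$ of $\cC|_M$.

Given $D$, the right side of \eqref{eq:kostant} obeys the Leibniz rule for the
vector $\rho(l)$, which is tangent to $M$. Expanding $\sigma$ in a local frame,
we see that it depends only on $\sigma|_M$. Hence it defines an $L$-connection
on $E$, and this connection extends the $A$-action because $\bar a=0$ for
$a\in A$.

Finally, apply $\gamma$ to \eqref{eq:kostant} at $x$. By \eqref{eq:natural} and
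Lemma~\ref{lem:B}, the result is \eqref{eq:kostant} at $y$, with
$\Sigma\star\nabla$ in place of $\nabla$ and $\gamma\cdot D(x)$ in place of
$D(y)$. Subtracting \eqref{eq:kostant} at $y$ gives \eqref{eq:cocycle}.
\end{proof}

\subsection{Atiyah class}

Let $\nabla$ extend the $A$-action. Following \cite[Corollary 4.11]{LV}, define
$R^\nabla(\gamma)$ as the value at $t(\gamma)$ of $\Sigma\star\nabla-\nabla$,
where $\Sigma$ is a bisection through $\gamma\in\bA$.

\begin{cor}\label{cor:atiyah}
Connections $\nabla$ extending the $A$-action exist. For each of them,
$R^\nabla$ is a well-defined cocycle with values in $B^*\otimes\End E$. Its
class $\alpha_E\in H^1(\bA,B^*\otimes\End E)$ does not depend on $\nabla$, and
it vanishes if and only if $E$ has an $\bA$-compatible $L$-connection.
\end{cor}

\begin{proof}
The affine bundle $\cC|_M$ has a section $D$, by a partition of unity. Formula
\eqref{eq:cocycle} says that
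$R^\nabla(\gamma)=\gamma\cdot D(s(\gamma))-D(t(\gamma))$. This is independent
of $\Sigma$, smooth in $\gamma$, and satisfies the cocycle identity. The other
sections of $\cC|_M$ are the $D+\mu$ with $\mu\in\Gamma(B^*\otimes\End E)$, and
adding $\mu$ to $D$ adds the coboundary of $\mu$ to $R^\nabla$. So the cocycles
$R^\nabla$ fill exactly one cohomology class, which is zero if and only if one
of them is zero.
\end{proof}

\begin{defn}
The class $\alpha_E$ is the \emph{Atiyah class} of $E$. The Atiyah class of the
pair $(\bL,\bA)$ is $\alpha_B$.
\end{defn}

\section{Connections on homogeneous spaces}\label{sec:conn}

\begin{thm}\label{thm:wang}
Let $\cE\to X$ be an equivariant bundle and $E=\cE|_M$. Formula
\eqref{eq:kostant} induces bijections between
\begin{enumerate}
\item the $\bA$-compatible $L$-connections on $E$;
\item the $\bA$-equivariant sections of $\cC|_M$;
\item the $\bL$-invariant fibered connections on $\cE$.
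\end{enumerate}
These sets are nonempty if and only if $\alpha_E=0$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:kostant} identifies (1) with (2), and restriction to $M$
maps (3) to (2). Given $D$ as in (2), an invariant extension $\widetilde D$
must satisfy
\[
  \widetilde D(\pi(g))=g\cdot D(s(g)),\qquad g\in\bL .
\]
The right side is unchanged when $g$ is replaced by $g\gamma$ with
$\gamma\in\bA$, so this formula does define a section of $\cC$. It is invariant
by construction, and smooth because $\pi$ is a surjective submersion. The last
assertion is Corollary~\ref{cor:atiyah}.
\end{proof}

Taking $\cE=(\bL\times_ME)/\bA$, and then $\cE=V$, gives the two statements of
the first theorem of the introduction.

\section{Poincar\'e--Birkhoff--Witt theorem}\label{sec:pbw}

\subsection{Distributions}

Let $\Dist^k_x$ be the dual of the space of $k$-jets at $o_x$ of functions on
$X_x$. These spaces form vector bundles
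$\Dist^0\subset\Dist^1\subset\cdots$ over $M$, on which $\bA$ acts by
push-forward. We have $\Dist^1=\Dist^0\oplus B$ as $\bA$-modules, and the
principal symbol identifies $\Dist^k/\Dist^{k-1}$ with $S^kB$. The transpose of
the product of functions makes $\Gamma(\Dist)=\bigcup_k\Gamma(\Dist^k)$ a
filtered coalgebra.

The same construction for the fibers of $B$ at the origin gives the coalgebra
$\Gamma(SB)$ with its linear $\bA$-action, an element of $SB_x$ acting as a
differential operator with constant coefficients.

The next lemma is known; see \cite{LSX,LV}, and \cite{NWX} for $\bA=M$. We
include its proof, in which the use of symbols follows \cite{Ca}.

\begin{lem}\label{lem:dist}
There is a $\Bis(\bA)$-equivariant isomorphism of filtered coalgebras
$Q\to\Gamma(\Dist)$.
\end{lem}

\begin{proof}
Let $l\in\Gamma(L)$ act on $C^\infty(\bL)$ by $\vec l$, and let
$f\in C^\infty(M)$ act by multiplication by $f\circ t$. The relations of $U(L)$
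hold, so every $u\in U(L)$ acts by a differential operator $\vec u$ along the
fibers of $s$. For $F\in C^\infty(X_x)$ put
\[
  \delta_u(x)(F)=\vec u\,(F\circ\varpi)(1_x).
\]
The map $u\mapsto\delta_u\in\Gamma(\Dist)$ is filtered and
$C^\infty(M)$-linear. It vanishes on $U(L)\Gamma(A)$, because
$\varpi(\gamma g)=\varpi(g)$ for $\gamma\in\bA$. It preserves counits, and it
preserves coproducts by \eqref{eq:coproduct} and the Leibniz rule. It is
equivariant by \eqref{eq:conj}, since $c_\Sigma$ carries $\vec u$ to the
operator of $\Ad_\Sigma u$.

It remains to prove bijectivity. Let $Q^k$ be the filtration of $Q$. The class
of $l_1\cdots l_k$ in $Q^k/Q^{k-1}$ is symmetric and $C^\infty(M)$-multilinear
in the $l_i$, and it vanishes if $l_k\in\Gamma(A)$. This gives the surjection
on the left in
\[
  \Gamma(S^kB)\twoheadrightarrow Q^k/Q^{k-1}
  \xrightarrow{\ \delta\ }\Gamma(\Dist^k/\Dist^{k-1})=\Gamma(S^kB).
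\]
The composite is the identity, because the principal symbol of
$\delta_{l_1\cdots l_k}$ is $\bar l_1\cdots\bar l_k$. So the second map is
bijective, and by induction on $k$ so is $Q^k\to\Gamma(\Dist^k)$.
\end{proof}

The lemma and its proof apply over every open subset of $M$. A filtered
$C^\infty(M)$-linear map $\Gamma(SB)\to Q$ is thus the same as a compatible
family of bundle maps $S^{\le k}B\to\Dist^k$. It commutes with all bisections
of $\bA$ if and only if these bundle maps are $\bA$-equivariant.

\subsection{Linearization and the PBW isomorphism}

By a \emph{chart} we mean a diffeomorphism $\Phi$ from an open neighborhood $W$
of the zero section of $B$ onto an open neighborhood of $M$ in $X$, which for
each $x$ restricts to a map $\Phi_x\colon W\cap B_x\to X_x$ sending $0$ to
$o_x$. It is \emph{equivariant} if $\Phi(\gamma\cdot b)=\gamma\cdot\Phi(b)$
whenever $\gamma\in\bA$ and $b,\gamma\cdot b\in W$. It is \emph{equivariant to
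order two} if $\Phi_y\circ\gamma$ and $\gamma\circ\Phi_x$ have the same $2$-jet
at $0$ for every $\gamma\colon x\to y$ in $\bA$.

Push-forward by a chart gives bundle isomorphisms
$\Phi_*\colon S^{\le k}B\to\Dist^k$, the $k$-th of which depends only on the
$k$-jets of the $\Phi_x$ at $0$. They respect the coalgebra structures, since
pull-back of functions respects products and constants.

\begin{thm}\label{thm:pbw}
For a Lie groupoid pair $(\bL,\bA)$, the following are equivalent.
\begin{enumerate}
\item The Atiyah class $\alpha_B$ vanishes.
\item There is an $\bL$-invariant fibrewise affine connection on $X$.
\item There is an equivariant chart.
\item There is a chart that is equivariant to order two.
\item There is a $\Bis(\bA)$-equivariant isomorphism of filtered coalgebras
$\Gamma(SB)\to Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{thm:wang} for $\cE=V$.

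Assume (2). For $b\in B_x$, let $\exp(b)$ be the point at time one of the
geodesic of $X_x$ with initial velocity $b$. The map $\exp$ is smooth on an
open neighborhood of the zero section. It is the identity on $M$, and its
derivative along the fibers is the identity there. By the inverse function
theorem along a submanifold, it restricts to a chart. An arrow
$\gamma\colon x\to y$ of $\bA$ is an affine isomorphism $X_x\to X_y$ sending
$o_x$ to $o_y$, so $\exp(\gamma\cdot b)=\gamma\cdot\exp(b)$. This proves (3).

An equivariant chart $\Phi$ is equivariant to order two, and all the maps
$\Phi_*$ are equivariant. So (3) implies (4) and, by Lemma~\ref{lem:dist}, (5).

Assume (4) or (5). Either one provides an $\bA$-equivariant isomorphism
$\phi\colon S^{\le2}B\to\Dist^2$ that maps $S^{\le1}B$ onto $\Dist^1$. Then
\[
  \Dist^2=\Dist^0\oplus B\oplus\phi(S^2B)
\]
as $\bA$-modules. Let $P$ be the projection onto $B$. For $b\in B_x$ and
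$v\in\Gamma(V)$, let $b\circ v\in\Dist^2_x$ be the functional
$G\mapsto b(v(G))$, and set
\begin{equation}\label{eq:converse}
  D_bv=P(b\circ v).
\end{equation}
Since $b\circ(Fv)=b(F)\,v(o_x)+F(o_x)\,b\circ v$ and $P$ is the identity on
$B$, this is a connection on $V$ at $o_x$. It is smooth in $x$: in fibered
coordinates, $D_{\partial_i}\partial_j=P(\partial_i\partial_j)$. It is
$\bA$-equivariant, because $P$ is and because
$\gamma\cdot(b\circ v)=(\gamma\cdot b)\circ(\gamma\cdot v)$.
Theorem~\ref{thm:wang} now gives (2).
\end{proof}

\begin{rmk}
The last step did not use the coproduct. An equivariant isomorphism of filtered
$C^\infty(M)$-modules is therefore enough in (5), in line with
\cite[Theorem 1.1]{Ca}.
\end{rmk}

\section{Examples and applications}\label{sec:ex}

\subsection{Lie group pairs}

Let $M$ be a point and $(\bL,\bA)=(G,H)$, and put $\Lambda=-\nabla$. Then
$\nabla$ is $H$-compatible exactly when $\Lambda\colon\mathfrak g\to\End E$ is
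$H$-equivariant and extends the differential of the representation of $H$.
Since $\bar l=-T\pi(l)$ here, formula \eqref{eq:kostant} becomes
\[
  D_{T\pi(l)}\,\sigma
  =\frac{d}{d\tau}\Big|_{\tau=0}e^{-\tau l}\cdot\sigma(e^{\tau l}H)
  +\Lambda(l)\,\sigma(H).
\]
This is Wang's correspondence \cite{Wa}, written with covariant derivatives.

\subsection{Source-connected subgroupoids}

By \cite{CSX}, the Atiyah class of the Lie algebroid pair $(L,A)$ vanishes if
and only if some $L$-connection on $B$ extends the $A$-action and satisfies
\begin{equation}\label{eq:csx}
  \nabla_a\nabla_l-\nabla_l\nabla_a-\nabla_{[a,l]}=0,
  \qquad a\in\Gamma(A),\quad l\in\Gamma(L).
\end{equation}
We recover the following consequence, also found in \cite{LV}.

\begin{cor}
If the source fibers of $\bA$ are connected, the conditions of
Theorem~\ref{thm:pbw} hold if and only if the Atiyah class of $(L,A)$ vanishes.
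\end{cor}

\begin{proof}
Let $\nabla$ extend the $A$-action on $B$, and put
$r(\gamma)=\gamma^{-1}\cdot D(t(\gamma))-D(s(\gamma))$. By \eqref{eq:cocycle},
this is the value at $s(\gamma)$ of $\Sigma^{-1}\star\nabla-\nabla$, for any
bisection $\Sigma$ through $\gamma$. Take for $\Sigma$ the bisections
$\Sigma_\tau$ swept out from the units by the flow of $\vec a$. At $\tau=0$,
the derivatives of $\Sigma_\tau^{-1}\star e$ and $\Ad_{\Sigma_\tau^{-1}}l$ are
$\nabla_ae$ and $[a,l]$. So the derivative of $r$ along $a$, evaluated on
$\bar l$, is the left side of \eqref{eq:csx}.

Now $r(\gamma'\gamma)=\gamma^{-1}\cdot r(\gamma')+r(\gamma)$. Hence
\eqref{eq:csx} holds if and only if $r$ is locally constant on the source
fibers. These are connected and $r$ vanishes at the units, so this means that
$r=0$, that is, $\nabla$ is $\bA$-compatible. Corollary~\ref{cor:atiyah}
finishes the proof.
\end{proof}

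\end{document}
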